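\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title[A short proof of Sun's recovery theorem]
{A short proof of Sun's theorem on sparse recovery via $\ell^q$-minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that a matrix with restricted isometry constant $\delta_{2s}<1$
recovers all $s$-sparse vectors by $\ell^q$-minimization, for an exponent
$q>0$ that depends only on $\delta_{2s}$. We give a short proof, which shows
that $q=1-\delta_{2s}$ works. The one inequality on which it rests also yields
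Sun's null space estimate and stability theorem in stronger forms, and his
asymptotic bound on $q$ with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For $\bx\in\RR^n$ and $q>0$, write $\|\bx\|_q=(\sum_i|x_i|^q)^{1/q}$. Let
$\Sigma_s$ be the set of {\em $s$-sparse} vectors, those with at most $s$
nonzero entries, and let $\bx_S$ be obtained from $\bx$ by setting the entries
outside $S$ to zero. Throughout, $2\le 2s\le m\le n$ and $\bA$ is a real
$m\times n$ matrix. We say that {\em $\ell^q$-minimization recovers $\Sigma_s$}
if each $\bx\in\Sigma_s$ is the only solution of
\[
\min\|\by\|_q\quad\text{subject to}\quad \bA\by=\bA\bx .
\]

For this to happen, $\bA$ must be injective on $\Sigma_s$, that is, any $2s$
of its columns must be linearly independent. After $\bA$ is rescaled, this
means that for some $\delta\in(0,1)$
\begin{equation}\label{rip}
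(1-\delta)\|\bx\|_2^2\le\|\bA\bx\|_2^2\le(1+\delta)\|\bx\|_2^2
\quad\text{for all }\bx\in\Sigma_{2s}.
\end{equation}
The infimum of such $\delta$ is the {\em restricted isometry constant}
$\delta_{2s}(\bA)$ of \cite{CT}. The main theorem of Sun
\cite[Theorem 1.2]{Sun} says that this necessary condition is also sufficient
for recovery with some $q\in(0,1]$. His proof provides a $q$ that depends on
$\delta$ alone. Our purpose is to give a short proof of this result, in the
following explicit form. Put
\[
\lambda:=\frac{2(1-\delta)}{1+\delta}.
\]

\begin{thm}\label{exact}
If $\bA$ satisfies \eqref{rip}, then $\ell^q$-minimization recovers $\Sigma_s$
whenever $0<q\le\min(1,\lambda)$, and in particular for $q=1-\delta$.
\end{thm}

Recovery for some $q$ was obtained earlier from $\delta_{2s+1}<1$ in
\cite{Char} and from $\delta_{2s+2}<1$ in \cite{FL}. For a fixed matrix that is
injective on $\Sigma_s$, it also follows by compactness on letting $q\to0$; see
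Chen and Gu \cite{CG}, and the earlier limiting argument in \cite{MCW}. That
route gives no bound on $q$ in terms of $\delta$.

The quantitative proofs are longer. Sun cuts a null vector into blocks of
length $s$, and bounds the sum of their Euclidean norms through three
optimization lemmas and a case analysis. Wu and Chen \cite{WC} and Wen, Li and
Zhu \cite{WLZ} keep the blocks and sharpen the estimates of Lai and Liu
\cite{LL} for them. Zhang and Li \cite{ZL} find the optimal bound on
$\delta_{2s}$ for each $q$. They write vectors as convex combinations of sparse
ones, extending the method of Cai and Zhang \cite{CZ}.

The proof below needs neither kind of decomposition. One application of the
Cauchy--Schwarz inequality leads to a quadratic inequality for null vectors,
\eqref{key} below, and Theorem \ref{exact} follows because $u^q$ lies below its
tangent at $u=1$. The same argument gives the other three theorems of
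\cite{Sun}, which we now state in strengthened forms.

\bigskip

The first concerns $\delta$ near $1$. Let $q_*(\delta)$ be the supremum of the
$q\in(0,1]$ such that $\ell^q$-minimization recovers $\Sigma_s$ for all $m,n,s$
and all $\bA$ satisfying \eqref{rip}.

\begin{thm}\label{asymp}
Let $c_*\approx3.5911$ be the positive solution of $c=e^{1+1/c}$. Then
\[
\liminf_{\delta\to1-}\frac{q_*(\delta)}{1-\delta}\ge c_*.
\]
\end{thm}

The constant is $e/4$ in \cite[Theorem 1.3]{Sun}, which Theorem \ref{exact}
already improves to $1$. It is $1.0873$ in \cite{WC} and $2$ in \cite{WLZ}. The
number $c_*$ equals the upper bound computed in \cite[Section 1]{Sun} from the
examples of Davies and Gribonval \cite{DG}, so it cannot be increased. Theorem
\ref{asymp} can also be deduced from \cite{ZL}, and we claim only the proof.
For fixed $q$ our method does not reach the optimal bound of \cite{ZL}.

\bigskip

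Next we bound the null space constant. For $0<q\le1$ set, with $0^0=1$,
\begin{equation}\label{gamma}
\gamma=\gamma(q,\delta):=\Big(\frac q\lambda\Big)^{1/2}
\Big(\frac{1-q}{1+\lambda}\Big)^{(1-q)/(2q)}.
\end{equation}
The bound in \cite[Theorem 1.4]{Sun} is $a(q,\delta_1)/\delta_1$, where
$\delta_1=\sqrt{\lambda/2}$ and
\begin{multline}\label{suna}
a(q,\delta_1)=\inf_{0<\rho<1}\max\Big\{
\frac{1+\rho\delta_1}{(1+\rho^q\delta_1^q)^{1/q}},\
\sup_{y\in I_\rho}\frac{2y}{(1+2^{-q/2}y^{2+q})^{1/q}},\\
\sup_{y\in I_\rho}\frac{3y}{(1+y)^{1/q}},\
\sup_{y\ge1}\frac{2y}{(1+y)^{1/q}}\Big\},
\end{multline}
with $I_\rho=[(1-\rho)\delta_1/\sqrt2,\,1]$.

\begin{thm}\label{nsp}
Let $\bA$ satisfy \eqref{rip} and let $0<q\le1$. Then
\[
\|\bh_S\|_q\le\gamma\|\bh_{S^c}\|_q
\quad\text{whenever }\bA\bh={\bf0}\text{ and }\#S\le s.
\]
Moreover, $\gamma<a(q,\delta_1)/\delta_1$.
\end{thm}

Finally, recovery is stable when $\gamma<1$. By Theorem \ref{nsp}, this
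condition is implied by the hypothesis $a(q,\delta_1)<\delta_1$ of
\cite[Theorem 1.5]{Sun}.

\begin{thm}\label{stable}
Let $\bA$ satisfy \eqref{rip}, and let $q\in(0,1]$ be such that $\gamma<1$.
Suppose that $\bx\in\RR^n$ satisfies $\|\bA\bx-\bz\|_2\le\epsilon$, and that
$\bx^*$ minimizes $\|\by\|_q$ subject to $\|\bA\by-\bz\|_2\le\epsilon$. Put
$\sigma=\min_{\by\in\Sigma_s}\|\bx-\by\|_q$. Then
\[
\|\bx^*-\bx\|_2\le C\big(s^{1/2-1/q}\sigma+\epsilon\big),\qquad
\|\bx^*-\bx\|_q\le C\big(\sigma+s^{1/q-1/2}\epsilon\big),
\]
where $C$ depends only on $q$ and $\delta$.
\end{thm}

Several ingredients of the proofs are borrowed. The reduction to null vectors
is that of Gribonval and Nielsen \cite{GN}. Separating the $2s$ largest entries
from the rest, and using the entries of ranks $s+1,\dots,2s$ to gain for small
$q$, both occur in \cite{Sun}. The tail estimate \eqref{tail} is a variant of
\cite[Proposition 3.5]{NT}, and is also close to what the polytope lemma of
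\cite{CZ} gives. The last part of the proof of Theorem \ref{stable} is standard
\cite[Chapter 4]{FR}. The simplification comes from scaling the $2s$-th largest
entry to $1$ and then describing the whole tail by one number, its $\ell^1$
norm.

\section{Proofs}

No result from the literature is assumed in this section. We suppose throughout
that \eqref{rip} holds and that $0<q\le1$. Permuting the columns of $\bA$
preserves \eqref{rip}, so the entries of any one vector may be taken in
decreasing order of magnitude.

\subsection{Proof of Theorem \ref{exact}}

All four theorems come from the following lemma.

\begin{lem}\label{lemma}
Let $\bh\in\RR^n$ satisfy $|h_1|\ge\dots\ge|h_n|$ and $|h_{2s}|=1$, and put
\[
X=\Big(\frac1s\sum_{i\le s}h_i^2\Big)^{1/2},\qquad
R=\frac1s\sum_{i>s}|h_i|^q,\qquad
E=\frac{\|\bA\bh\|_2}{\sqrt{(1-\delta)s}}.
\]
Then $R\ge1$ and $\sqrt{X^2+1}\le\sqrt{(R^2-1)/\lambda}+E$. In particular,
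\begin{equation}\label{key}
R^2\ge1+\lambda+\lambda X^2\qquad\text{if }\bA\bh={\bf0}.
\end{equation}
\end{lem}

\begin{proof}
Let $\bt=\bh_{\{2s+1,\dots,n\}}$ and $r=\|\bt\|_1$. Since $|h_i|\ge1$ for
$i\le2s$ and $|t_i|\le|t_i|^q\le1$ for all $i$,
\[
\|\bh-\bt\|_2^2\ge s(X^2+1)\qquad\text{and}\qquad R\ge1+r/s.
\]
Let $\bw=\bA^T\bA\bt$. Every $m\times2s$ submatrix of $\bA$ has operator norm
at most $\sqrt{1+\delta}$, and so does its transpose. Hence the $2s$ largest of
the numbers $w_i^2$ have sum at most $M:=(1+\delta)\|\bA\bt\|_2^2$, and each of
the others is at most $M/(2s)$. By the Cauchy--Schwarz inequality,
\[
\|\bA\bt\|_2^4=\langle\bt,\bw\rangle^2\le r\sum_i|t_i|w_i^2
\le r\Big(M+\frac{rM}{2s}\Big).
\]
Therefore
\begin{equation}\label{tail}
\|\bA\bt\|_2^2\le(1+\delta)\Big(r+\frac{r^2}{2s}\Big)
\le\frac{(1+\delta)s}{2}\,(R^2-1).
\end{equation}
As $\bh-\bt$ is $2s$-sparse,
$\sqrt{1-\delta}\,\|\bh-\bt\|_2\le\|\bA\bt\|_2+\|\bA\bh\|_2$. Dividing by
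$\sqrt{(1-\delta)s}$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\bh\ne{\bf0}$ and $\bA\bh={\bf0}$. By \eqref{rip}, $\bh$ is not
$2s$-sparse, so we may order and scale it as in Lemma \ref{lemma}. Using
\eqref{key}, then $\lambda\ge q$, and then the concavity of $u^q$, we get
\[
R^2>1-q+qX^2\ge X^{2q}.
\]
Thus $\sum_{i>s}|h_i|^q>sX^q\ge\sum_{i\le s}|h_i|^q$, by H\"older's inequality.
The first $s$ entries being the largest, $\|\bh_{S^c}\|_q>\|\bh_S\|_q$ whenever
$\#S\le s$. So if $\bx\in\Sigma_s$ has support $S$, then
\begin{equation}\label{unique}
\|\bx+\bh\|_q^q\ge\|\bx\|_q^q-\|\bh_S\|_q^q+\|\bh_{S^c}\|_q^q>\|\bx\|_q^q,
\end{equation}
which proves the theorem.
\end{proof}

\begin{rem}
If one only wants some $q>0$, the step involving $\bw$ can be dropped. The
triangle inequality gives
$\|\bA\bt\|_2^2\le(1+\delta)r^2\le(1+\delta)s^2(R^2-1)$, and the proof goes
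through with $\lambda/(2s)$ in place of $\lambda$.
\end{rem}

\subsection{Proof of Theorem \ref{nsp}}

The weighted arithmetic--geometric mean inequality gives, for $Y\ge0$ and
$q<1$,
\begin{equation}\label{amgm}
1+\lambda+\lambda Y^2\ge
\Big(\frac{1+\lambda}{1-q}\Big)^{1-q}\Big(\frac{\lambda Y^2}{q}\Big)^{q}
=\Big(\frac Y\gamma\Big)^{2q}.
\end{equation}
For $q=1$ the inequality between the outer terms is trivial. Order and scale a
nonzero null vector $\bh$ as before. Then \eqref{key} and \eqref{amgm} give
$X^q\le\gamma^qR$, so
\[
\sum_{i\le s}|h_i|^q\le sX^q\le\gamma^q\sum_{i>s}|h_i|^q.
\]
This proves the first assertion.

It remains to compare $\gamma$ with Sun's constant. Every $I_\rho$ contains
$[\sqrt\lambda/2,1]$, and $2^{-q/2}y^{2+q}\le y^2$ there. Take $y=\sqrt\tau$ in
the second term of \eqref{suna} if $\tau\le1$, and $y=\tau$ in the fourth if
$\tau\ge1$. This gives
\[
a(q,\delta_1)^2\ge\frac{4\max(\tau,\tau^2)}{(1+\tau)^{2/q}}
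\qquad\text{for all }\tau\ge\lambda/4.
\]
If $q=1$, the choice $\tau=1$ shows that
$a(q,\delta_1)^2\ge1>1/2=\delta_1^2\gamma^2$. If $q<1$, define $\tau>0$ by
$(1+\tau)^2=(1+\lambda)/(1-q)$. Then $\tau\ge\sqrt{1+\lambda}-1\ge\lambda/4$
because $\lambda<2$, and
\[
\delta_1^2\gamma^2=\frac{q(1+\tau)^2}{2(1+\tau)^{2/q}}
=\frac{2\tau+\tau^2-\lambda}{2(1+\tau)^{2/q}}<a(q,\delta_1)^2.
\]
This proves the second assertion.\qed

\subsection{Proof of Theorem \ref{stable}}

Order the entries of $\bh=\bx^*-\bx$ by decreasing magnitude, and let
$S=\{1,\dots,s\}$. We first show that
\begin{equation}\label{robust}
\|\bh_S\|_2\le\gamma s^{1/2-1/q}\|\bh_{S^c}\|_q+K\|\bA\bh\|_2,
\qquad K:=\Big(\frac{1+\gamma^{-2}}{1-\delta}\Big)^{1/2}.
\end{equation}
If $h_{2s}=0$, this follows from \eqref{rip}. Otherwise, since \eqref{robust}
is homogeneous, it suffices to prove it when $|h_{2s}|=1$. In the notation of
Lemma \ref{lemma}, put $Y=\gamma R^{1/q}\ge\gamma$. By \eqref{amgm},
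$(R^2-1)/\lambda\le1+Y^2$. The lemma therefore gives
\[
X^2\le Y^2+2E\sqrt{1+Y^2}+E^2\le\big(Y+E\sqrt{1+\gamma^{-2}}\big)^2.
\]
Taking square roots and multiplying by $\sqrt s$ yields \eqref{robust}.

Let $S_0$ index $s$ entries of $\bx$ of largest magnitude, so that
$\sigma=\|\bx_{S_0^c}\|_q$. The minimality of $\bx^*$ gives
\[
\|\bx_{S_0}\|_q^q+\sigma^q\ge\|\bx+\bh\|_q^q
\ge\|\bx_{S_0}\|_q^q-\|\bh_{S_0}\|_q^q+\|\bh_{S_0^c}\|_q^q-\sigma^q.
\]
Since $S$ carries the largest entries of $\bh$, it follows that
$\|\bh_{S^c}\|_q^q\le\|\bh_S\|_q^q+2\sigma^q$. Put
\[
U=s^{1/q-1/2}\|\bh_S\|_2,\qquad V=\|\bh_{S^c}\|_q,\qquad
\eta=2Ks^{1/q-1/2}\epsilon.
\]
H\"older's inequality gives $\|\bh_S\|_q\le U$, so $V^q\le U^q+2\sigma^q$.
Since $\|\bA\bh\|_2\le2\epsilon$, \eqref{robust} gives
$U^q\le\gamma^qV^q+\eta^q$. Together these imply
\[
\max(U,V)\le\Big(\frac{2\sigma^q+\eta^q}{1-\gamma^q}\Big)^{1/q}
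\le D:=\Big(\frac{3}{1-\gamma^q}\Big)^{1/q}(\sigma+\eta).
\]
Hence $\|\bh\|_q\le2^{1/q}D$. Also $|h_i|\le s^{-1/q}D$ for $i>s$, so
\[
\|\bh\|_2^2\le s^{1-2/q}U^2+(s^{-1/q}D)^{2-q}V^q\le2s^{1-2/q}D^2.
\]
These are the two required estimates.\qed

\subsection{Proof of Theorem \ref{asymp}}

Fix $0<c<c_*$ and take $q=c\lambda$. As $\delta\to1-$ we have $\lambda\to0$,
and by \eqref{gamma}
\[
\gamma^2=c\Big(\frac{1-c\lambda}{1+\lambda}\Big)^{1/(c\lambda)-1}
\longrightarrow c\,e^{-1-1/c}.
\]
The limit increases strictly with $c$ and equals $1$ at $c_*$. So $q<1$ and
$\gamma<1$ for all $\delta$ close to $1$. For these $\delta$, Theorem \ref{nsp}
shows that \eqref{unique} holds for every nonzero null vector, whence
$q_*(\delta)\ge c\lambda$. Since $\lambda/(1-\delta)\to1$ and $c<c_*$ was
arbitrary, the theorem follows.\qed

\end{document}
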